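# A short proof of the interlinked-cycle theorem in index coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thapa, Ong and Johnson showed that an interlinked-cycle structure with $N$ vertices, $K$ of them inner, has optimal index code length $N-K+1$. We give a self-contained half-page proof. The idea is to add to each non-inner message the inner messages reachable from it, after which every receiver decodes in one step. The same argument achieves length $N-K+1$ under the original definition, which allows cycles of non-inner vertices and previously needed a separate construction. We also give a short proof of the theorem comparing interlinked cycles with partial cliques.

## 1. Introduction

### Setting

Digraphs are finite, with no loops or parallel arcs. Walks, paths and cycles are directed, and cycles of length two are allowed.

In index coding, each vertex $v$ of a digraph $G$ is a receiver. It wants a message $x_v\in\mathbb F_2^t$ and already knows $x_u$ for every arc $v\to u$. An *index code of length $\ell$* is a broadcast of $\ell t$ bits, computed from the messages, from which every receiver can recover its message. The least length is $\beta_t(G)$, and $\beta(G)=\inf_t\beta_t(G)$. All sums of messages are bitwise XORs, and $\sum_{v\to u}$ runs over the out-neighbours $u$ of $v$.

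Split the vertices into a nonempty set $I$ of *inner* vertices and a set $O$ of *outer* vertices. For $i,j\in I$, possibly equal, a *route* from $i$ to $j$ is a walk
$$i\to v_1\to\dots\to v_m\to j\qquad(m\ge0)$$
in which $v_1,\dots,v_m$ are distinct outer vertices. Routes are the I-paths and I-cycles of [1]. An *outer cycle* is a cycle contained in $O$. Consider three conditions.

- **(A)** From each $i\in I$ there is exactly one route to every other inner vertex, and none to $i$.
- **(B)** Every outer vertex lies on a route.
- **(C)** There is no outer cycle.

An *interlinked-cycle (IC) structure* is defined in [1] as a digraph that satisfies (A) and is a union of rooted trees, one for each $i\in I$, with root $i$ and leaf set $I\setminus\{i\}$. The tree requirement implies (B), which is all we use of it. The authors' correction [2] adds (C).

The code of [1] consists of the symbols
$$s=\sum_{j\in I}x_j,\qquad\qquad w_v=x_v+\sum_{v\to u}x_u\quad(v\in O).\tag{1}$$

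**Theorem 1.** *Let $G$ satisfy (A) and (B) and have $N$ vertices, $K$ of them inner. Let $t\ge1$.*

*(a) $G$ has a scalar linear index code of length $N-K+1$.*

*(b) If (C) holds, then (1) is such a code.*

*(c) If (C) holds, then no index code, linear or not, is shorter. Hence $\beta(G)=\beta_t(G)=N-K+1$.*

Parts (b) and (c) are the main result of [1] in its corrected form: they are Proposition 4 of [1] and the strengthened Theorem 3 of [2]. The covering bound, Theorem 1 of [1], follows at once (Corollary 2). Part (a) gives that bound under the original definition as well. Section 3 shows that (C) cannot be dropped from (b) or (c).

### Previous proofs

Thapa, Ong and Johnson [1, Appendix A] prove (b) with three lemmas showing that the rooted trees agree where they overlap, followed by a level-by-level cancellation in each tree. Vaddi and Rajan [3] found that the decoder can fail when there is an outer cycle, and gave a modified code for the case of one outer cycle. Their report led to the correction [2].

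Bharadwaj and Rajan [4] gave a second proof of (b). They reduce it to two conditions on the numbers of arcs from each tree to each outer vertex, and verify these by case analysis. The generalizations in [6, 7] also decode along the rooted trees.

Part (a) is due to Bharadwaj and Rajan [5]. They organize the outer cycles into "maximal outer-cycle groups" and classify these by isolation and parity. Their encoder has five rules, and their proof distinguishes five types of vertex.

Given achievability, part (c) follows, as in [1], from the acyclic-subgraph bound of Bar-Yossef, Birk, Jayram and Kol [8]. I know of no simpler proofs than these.

### What is new

The contribution is the proof, not the statement. We use the different code (2) below, given by one formula whether or not there are outer cycles. Its correctness rests on one observation about disjoint sets. This replaces the comparison of trees, the cancellation over levels, and the classification of outer cycles. The standard argument for (c) is included, so no outside result is used.

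Section 4, which is not needed for Theorem 1, gives a short proof of Theorem 4 of [1].

The ingredients have precedents. The sets $R(v)$ below are a tree-free version of the leaf sets used to compare trees in [1, Lemmas 2 and 3]. Agarwal and Mazumdar [6] label outer vertices recursively by sums over out-neighbours. Building an index code from a labelling in which each label is determined by its neighbours is the familiar link with guessing games and storage codes [9, Chapter 11].

## 2. Proof of Theorem 1

**(a)** For inner $v$, let $R(v)=\{v\}$. For outer $v$, let $R(v)$ be the set of inner vertices reachable from $v$ by a walk (equivalently, a path) whose other vertices are all outer. Put $r_v=\sum_{j\in R(v)}x_j$. Broadcast the $N-K+1$ symbols
$$s=\sum_{j\in I}x_j,\qquad\qquad c_v=x_v+r_v\quad(v\in O).\tag{2}$$
For inner $v$ the same formula gives $c_v=0$. So for every vertex $u$, knowing $x_u$ is equivalent to knowing $r_u$. It therefore suffices to compute $r_v$ from $s$ and the values $r_u$ with $v\to u$.

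If $v$ lies on an outer cycle, let $u$ be its successor on that cycle. Then $R(v)=R(u)$, so $r_v=r_u$.

For any other vertex $v$, *the sets $R(u)$ with $v\to u$ are pairwise disjoint.* Indeed, suppose that $j\in R(u)\cap R(u')$ for distinct out-neighbours $u,u'$. Take a path from an inner vertex $i$ to $v$ that contains no other inner vertex. It exists by (B) if $v$ is outer, and is the one-vertex path if $v$ is inner. Continue it to $j$ in two ways, through $u$ and through $u'$, along paths witnessing $j\in R(u)$ and $j\in R(u')$. Neither walk repeats an outer vertex, since a repetition would put $v$ on an outer cycle. So we have two routes from $i$ to $j$, contradicting (A).

The union of these sets is $R(v)$ if $v$ is outer. By (A), it is $I\setminus\{v\}$ if $v$ is inner. Hence, as required,
$$r_v=\sum_{v\to u}r_u\quad(v\text{ outer}),\qquad\qquad r_v=s+\sum_{v\to u}r_u\quad(v\text{ inner}).\tag{3}$$

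**(b)** Under (C), equation (3) holds at every outer vertex $v$, so $w_v=c_v+\sum_{v\to u}c_u$. List the outer vertices so that each comes after its outer out-neighbours. In this order, anyone can compute all the $c_v$ from the $w_v$. Thus (1) determines (2), and every receiver decodes by (a).

**(c)** Fix $i\in I$. By (A) and (C), the set $U=O\cup\{i\}$ contains no cycle. List it so that each vertex comes after its out-neighbours in $U$, and set all messages outside $U$ to zero. For any index code, running the decoders in this order recovers all messages in $U$ from the broadcast alone. So the broadcast has at least $t|U|=t(N-K+1)$ bits. ∎

**Remark.** The proof of (a) works for messages in any finite abelian group. Send $c_v=x_v-r_v$, and use $r_v=s-\sum_{v\to u}r_u$ at inner vertices.

## 3. The covering bound, and the role of (C)

**Corollary 2** ([1, Theorem 1]). *Suppose a digraph $D$ on $N$ vertices contains vertex-disjoint subdigraphs that satisfy (A) and (B) and have $K_1,\dots,K_\psi$ inner vertices. Then for every $t$ it has a scalar linear index code of length*
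$$N-\sum_{k=1}^{\psi}(K_k-1).$$
*On each subdigraph that satisfies (C), the code (1) may be used.*

*Proof.* Code each subdigraph by Theorem 1 and send the remaining messages uncoded. The other arcs of $D$ only supply extra side information. ∎

This is the *interlinked-cycle-cover (ICC) scheme*, in which a structure with $K$ inner vertices saves $K-1$ transmissions. A clique is an IC structure with every vertex inner. A cycle is an IC structure with two consecutive vertices inner. In these cases (1) is the usual clique or cycle code. So the scheme includes the clique-cover and cycle-cover schemes, which gives Theorem 2 and Corollary 1 of [1].

It is known that (b) and (c) fail without (C); see [4] and [10], respectively. The following small examples make this easy to check. Both are IC structures under the original definition.

**Example 1: (b) needs (C).** Let $I=\{1,2,3,4\}$ and $O=\{a,b,c\}$. Give each of $3,4$ an arc to every other inner vertex, and add
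$$1\leftrightarrow2,\qquad a\leftrightarrow b\leftrightarrow c,\qquad 1\to a\to3,\qquad 2\to c\to4 .$$
Take $t=1$, set $x_1=x_3=x_b=x_c=1$, and set the other messages to $0$. All symbols of (1) vanish, and so does the side information $x_2,x_a$ of receiver $1$. That receiver cannot distinguish this input from the zero input. The code (2), which does work, consists of $s$ and $x_v+x_3+x_4$ for $v\in\{a,b,c\}$.

**Example 2: (c) needs (C).** Let $I=\{1,\dots,6\}$ and $O=\{a,b,c,d\}$. Give each of $3,4,5,6$ an arc to every other inner vertex, and add $1\leftrightarrow2$, $a\leftrightarrow b$, $c\leftrightarrow d$ and
$$1\to a\to3,\qquad 2\to b\to4,\qquad 1\to c\to5,\qquad 2\to d\to6 .$$
Here $N-K+1=5$, but the cliques $\{1,2\}$, $\{a,b\}$, $\{c,d\}$ and $\{3,4,5,6\}$ give a code of length $4$.

The uncorrected Theorem 3 of [1] had a "Case 2", dropped in [2], which asserted optimality of length $N-K+1$ for certain structures with outer cycles. Example 2 meets its hypotheses, with two disjoint outer cycles and the inner partition $\{1,2\},\{3,4\},\{5,6\}$. So that assertion is false and cannot be added to Theorem 1.

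## 4. Comparison with partial cliques

The partial-clique-cover scheme partitions a digraph into induced subdigraphs. It saves $\delta$ transmissions on a part with minimum out-degree $\delta$. Theorem 4 of [1] says that the ICC scheme does at least as well whenever some optimal partition has
$$\delta\in\{0,\,1,\,2,\,|V(H)|-1\}$$
for each part $H$. It also assumes that the parts are minimal, which we do not need.

For $\delta=0$ there is nothing to save. A part with $\delta=1$ contains a cycle, and a part with $\delta=|V(H)|-1$ is a clique. The case $\delta=2$ is the subject of a long case analysis in [1, Appendix E]. By Corollary 2, it follows from the next proposition, since either configuration saves two transmissions. The contraction and counting steps in the proof are borrowed from Thomassen's argument for disjoint cycles [11].

**Proposition 3.** *Every nonempty digraph with minimum out-degree at least $2$ contains two vertex-disjoint cycles, or a subdigraph satisfying (A)–(C) with three inner vertices.*

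*Proof.* Take a counterexample $D$ with the fewest vertices, and delete arcs until every out-degree is exactly $2$. Every vertex has an in-neighbour, since otherwise we could delete it.

*There is no cycle of length two.* Suppose $u\leftrightarrow v$. Then $H=D-\{u,v\}$ is acyclic, and each sink of $H$ has arcs to both $u$ and $v$. Each of $u,v$ has an arc into $H$. Extend these arcs within $H$ to a path $P$ from $u$ and a path $Q$ from $v$, each ending at a sink of $H$.

If $P$ and $Q$ are disjoint, they close up to two disjoint cycles. Otherwise, make $Q$ follow $P$ from the first vertex of $Q$ that lies on $P$, so that both end at the same sink $w$. Then $P$, $Q$ and the arcs $u\leftrightarrow v$, $w\to u$, $w\to v$ satisfy (A)–(C) with $I=\{u,v,w\}$. Either outcome is a contradiction.

*The ends of every arc $u\to v$ have a common in-neighbour.* If not, delete $u$ and replace each arc $z\to u$ by a new arc $z\to v$. This creates no loops or parallel arcs, so all out-degrees remain $2$. By minimality, the smaller digraph contains one of the two configurations. We may take it to be the union of its two cycles or of its routes.

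If the configuration uses new arcs, change each of them back to $z\to u$ and add $u\to v$, treating $u$ as outer. Since $u$ has only this one outgoing arc, cycles and routes before and after the change correspond bijectively. So $D$ contains a configuration of the same kind, a contradiction.

*Counting.* For every $v$, each vertex of the nonempty in-neighbourhood of $v$ therefore has an in-neighbour in that set. So the set contains a cycle, which has length at least $3$. Thus every in-degree is at least $3$ while every out-degree is $2$, which is impossible. ∎

Finally, the second configuration meets the tree requirement of [1]. Under (A)–(C), the routes from a fixed inner vertex form a tree, because two different ways of reaching an outer vertex would extend to two routes with the same ends. The union of all routes is therefore an IC structure in the sense of [1, 2].
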